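\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{que}{Question}

\newcommand{\Fw}{F^{\mathsf{weak}}}

\title{Weak twins by counting compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weak-twin in a permutation is a pair of disjoint subsequences with the same pattern of ascents and descents. Hunter disproved a conjecture of Dudek, Grytczuk, and Ruci\'nski by showing that, for some $\eta>0$ and all large $n$, there is a permutation of length $n$ with no weak-twin longer than $(1/2-\eta)n$. We prove this theorem by a single count of integer compositions, and obtain $\eta=1/2000$.

We also give one short argument that covers both of Hunter's lower bounds for twins in edge-colorings: every $r$-coloring of the ordered complete graph on $n$ vertices, with $r\ge2$, has a twin of length $\lfloor n/r^2\rfloor$.
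\end{abstract}

\maketitle

\section{Introduction}

Throughout, $[n]$ stands for $\{1,\dots,n\}$. A \textit{composition} of $n$ into $m$ parts is a sequence of $m$ positive integers with sum $n$. There are $\binom{n-1}{m-1}$ of them.

\subsection{Earlier work on twins}

Axenovich, Person, and Puzynina \cite{APP} proved that every binary string of length $n$ contains two disjoint equal subsequences of length $(1/2-o(1))n$. Dudek, Grytczuk, and Ruci\'nski \cite{DGR} studied the following analogue for a permutation $\pi\in S_n$. Disjoint sets $I=\{i_1<\dots<i_\ell\}$ and $J=\{j_1<\dots<j_\ell\}$ in $[n]$ form a \textit{weak-twin of length $\ell$} if
\[\pi(i_t)<\pi(i_{t+1})\iff \pi(j_t)<\pi(j_{t+1})\qquad\text{for all }1\le t<\ell.\]
Let $\Fw(n)$ be the largest $\ell$ such that every $\pi\in S_n$ has a weak-twin of length $\ell$. They showed that $n/12\le \Fw(n)\le n/2-\Omega(n^{1/3})$ for large $n$, and conjectured that $\Fw(n)=(1/2-o(1))n$.

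Hunter \cite{Hunter} placed the problem in a wider setting. Let $c$ be an $r$-coloring of the edges of the complete graph on $[n]$. Disjoint sets $I,J$ as above form a \textit{twin of length $\ell$} if $c(i_ti_{t+1})=c(j_tj_{t+1})$ for all $1\le t<\ell$. Let $F_r(n)$ be the largest $\ell$ such that every such coloring has a twin of length $\ell$. Hunter refuted the conjecture by proving that
\begin{equation}\label{Hupper}
F_2(n)\le \Fw(n)\le (1/2-\eta)n
\end{equation}
for some $\eta>0$ and all large $n$ \cite[Theorem~4]{Hunter}. He also proved the lower bounds
\begin{equation}\label{Hlower}
F_r(n)\ge \frac{n}{r^2+1}-O_r(1)\qquad\text{and}\qquad F_2(n)\ge \frac n4-O(1)
\end{equation}
\cite[Theorems~1 and~2]{Hunter}. We know of no other proofs of these results.

\subsection{Results}

Our main purpose is to give a simple proof of \eqref{Hupper}, in the following explicit form.

\begin{thm}\label{upper}
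For every $n\ge 2000$,
\[F_2(n)\le \Fw(n)<\left(\frac12-\frac1{2000}\right)n.\]
\end{thm}

The proof in \cite{Hunter} takes a layered permutation whose layer sizes are random powers of $3$, and associates a graph on the layers with each twin. A parity and divisibility argument handles graphs with many components, and a Chernoff bound handles those with few. The explicit constant recorded there is $3^{-2^{10001}}/400000$, and it is suggested that passing $2^{-20}$ would call for new ideas. We allow all layer sizes instead, and count the permutations that have a long weak-twin. This needs no auxiliary graph, arithmetic, concentration inequality, or division into cases.

Some ingredients are inherited. Layered permutations (up to symmetry) and the observation in Lemma~\ref{layers} are used in both \cite{DGR} and \cite{Hunter}. Summing over the sets of layers met by $I$ and $J$ is also part of Hunter's proof. For strings, first moment upper bounds on twins appear in \cite{APP} and in the work of Bukh and Zhou \cite{BZ}. The new point is that a long weak-twin nearly describes a composition of $n$ in terms of a composition of about $n/2$, and the latter are exponentially scarcer.

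We also recover both bounds in \eqref{Hlower} at once.

\begin{thm}\label{lower}
For all $r\ge2$ and $n\ge1$, we have $F_r(n)\ge\lfloor n/r^2\rfloor$.
\end{thm}

\noindent The remaining case of \eqref{Hlower} is trivial, since $F_1(n)=\lfloor n/2\rfloor$. The gain here is more modest than in Theorem~\ref{upper}. The method is Hunter's, and our contribution is to merge his two arguments into one, which slightly improves the bound for $r\ge3$.

\subsection{Organization}

Section~\ref{reductions} translates weak-twins into the language of colorings and of compositions. Theorem~\ref{upper} is proved in Section~\ref{upper section} and Theorem~\ref{lower} in Section~\ref{lower section}. No proof relies on an outside result.

\section{Reductions}\label{reductions}

Given $\pi\in S_n$, color each pair $i<j$ according to whether $\pi(i)<\pi(j)$. The twins of this $2$-coloring are exactly the weak-twins of $\pi$. Hence $F_2(n)\le\Fw(n)$, as observed in \cite{Hunter}.

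Now let $e=(e_1,\dots,e_m)$ be a composition of $n$. Cut $[n]$ into consecutive intervals $E_1,\dots,E_m$, called \textit{layers}, with $|E_s|=e_s$. The \textit{layered permutation} $\pi_e\in S_n$ reverses each layer. For $I\subset[n]$, put
\[v(I):=(|I\cap E_1|,\dots,|I\cap E_m|).\]

\begin{lem}\label{layers}
If $I,J$ is a weak-twin of $\pi_e$, then $v(I)$ and $v(J)$ have the same nonzero entries, in the same order.
\end{lem}

\begin{proof}
For $i<j$, we have $\pi_e(i)>\pi_e(j)$ exactly when $i$ and $j$ lie in the same layer. So the nonzero entries of $v(I)$ are the lengths of the maximal decreasing runs of $\pi_e|_I$, from left to right. These lengths are determined by the pattern of ascents and descents, which is the same for $I$ and $J$.
\end{proof}

\section{Upper bound}\label{upper section}

\subsection{Brief outline}

Suppose that a weak-twin covers nearly all of $[n]$. By Lemma~\ref{layers}, $e$ is then nearly the sum of two copies of one composition of about $n/2$, each padded with zeros. Halving the total divides the number of compositions into $m$ parts by about $2^m$. When the layers are long on average, this saving outweighs the cost of recording the zeros and the uncovered elements.

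\subsection{Proof of Theorem~\ref{upper}}

Let $n\ge2000$, and set
\[m:=\lfloor n/60\rfloor,\qquad \ell:=\lceil 0.4995\,n\rceil,\qquad d:=n-2\ell.\]
We use only that
\[m\ge33,\qquad 26m\le\ell\le n/2,\qquad 0\le d\le m/16.\]
(The last inequality holds because $d\le n/1000$ and $m\ge n/60-1\ge 16n/1000$.)

Call a composition $e$ of $n$ into $m$ parts \textit{bad} if $\pi_e$ has a weak-twin of length $\ell$. Any longer weak-twin can be truncated to length $\ell$. So if some $e$ is not bad, then $\Fw(n)\le\ell-1<0.4995\,n$, as required.

Suppose that $e$ is bad. Take a weak-twin $I,J$ of length $\ell$, and let $R:=[n]\setminus(I\cup J)$. Then
\[e=v(I)+v(J)+v(R).\]
By Lemma~\ref{layers}, both $v(I)$ and $v(J)$ arise by inserting zeros into one composition of $\ell$, say with $k\le m$ parts. Thus $e$ is determined by this composition, two $k$-subsets of $[m]$ giving the positions of its parts, and the vector $v(R)$. It follows that
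\begin{equation}\label{count}
\#\{\text{bad }e\}\le D\sum_{k=1}^m\binom mk^2\binom{\ell-1}{k-1},
\end{equation}
where $D$ is the number of sequences of $m$ nonnegative integers with sum $d$.

It remains to estimate the right side. The number $D$ is the coefficient of $x^d$ in $(1+x+x^2+\cdots)^m$. Taking $x=1/16$, and using $16^d\le2^{m/4}\le(6/5)^m$, we get
\[D\le16^d\,(16/15)^m\le(32/25)^m.\]
For $1\le k<m$ we have $\binom{\ell-1}{k-1}\big/\binom{\ell-1}{k}=\frac{k}{\ell-k}\le\frac1{25}$. Also $\frac{\ell-i}{n-i}\le\frac12$ for $1\le i<m$. Hence, for $1\le k\le m$,
\[\binom{\ell-1}{k-1}\le25^{k-m}\binom{\ell-1}{m-1}\le25^{k-m}\,2^{1-m}\binom{n-1}{m-1}.\]
Finally, by the binomial theorem,
\[\sum_{k=1}^m\binom mk^2 25^{k-m}\le\left(\sum_{k=0}^m\binom mk5^{k-m}\right)^2=(36/25)^m.\]
Substituting these three bounds into \eqref{count}, we see that the proportion of compositions that are bad is at most
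\[2\left(\frac{32}{25}\cdot\frac12\cdot\frac{36}{25}\right)^m=2\left(\frac{24}{25}\right)^{2m}<1.\]
So some composition is not bad. \qed

\section{Lower bound}\label{lower section}

Fix an $r$-edge-coloring $c$ of the complete graph on $[n]$.

\subsection{Brief outline}

The first bound in \eqref{Hlower} can be proved in a few lines. We keep Hunter's two uses of the pigeonhole principle, but build the twin only at the end, and backwards.

Take consecutive intervals $B_1,\dots,B_\ell$ of size $r^2+1$, where $\ell=\lfloor n/(r^2+1)\rfloor$, and let $U_1$ consist of any $r+1$ vertices of $B_1$. Given $U_t$, every vertex of $B_{t+1}$ sends two edges of one color to $U_t$. Some $r+1$ of these vertices do so in the same color $\gamma_t$, and we let them form $U_{t+1}$. Now start two walks at distinct vertices of $U_\ell$, and go back through $U_{\ell-1},\dots,U_1$ along edges of colors $\gamma_{\ell-1},\dots,\gamma_1$. Each walk has two choices at every step, so the walks can be kept disjoint. They form a twin of length $\ell$.

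To save one vertex per step, we let $U_{t+1}$ reuse the last vertex of $U_t$, and we treat separately the vertices that see every color. Both devices come from Hunter's argument for $r=2$ \cite[Section~4]{Hunter}.

\subsection{Proof of Theorem~\ref{lower}}

Call two distinct vertices \textit{$t$-linked} if they are $\max I$ and $\max J$ for some twin $I,J$ of length $t$. Appending one vertex to each half of a twin gives the following rule.
\begin{itemize}
\item[$(*)$] If $a,a'$ are $t$-linked, $b,b'$ are distinct vertices greater than $\max\{a,a'\}$, and $c(ab)=c(a'b')$, then $b,b'$ are $(t+1)$-linked.
\end{itemize}

We show by induction that, for $1\le t\le n/r^2$, the set $[tr^2]$ contains $r+1$ pairwise $t$-linked vertices. For $t=1$, take $[r+1]\subset[r^2]$.

Let $U$ be such a set for $t$, and suppose that $(t+1)r^2\le n$. Put
\[z:=\max U,\qquad A:=U\setminus\{z\},\qquad B:=\{z+1,\dots,z+r^2\}.\]
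Let $W$ be the set of vertices of $B$ whose edges to $A$ use all $r$ colors. Since $|A|=r$, every other vertex of $B$ sends two edges of one color to $A$, and we label it with such a color. Rule $(*)$ has two consequences.
\begin{itemize}
\item[(i)] Distinct vertices $b,b'$ with the same label $\gamma$ are $(t+1)$-linked. Indeed, choose $a\in A$ with $c(ab)=\gamma$, and then $a'\in A\setminus\{a\}$ with $c(a'b')=\gamma$.
\item[(ii)] Each $w\in W$ is $(t+1)$-linked to every other $b\in B$. Indeed, choose $a\in A$ with $c(aw)=c(zb)$, and use the $t$-linked pair $a,z$.
\end{itemize}

If $W\ne\emptyset$, take $W$ together with a largest label class. These vertices are pairwise $(t+1)$-linked, and they number at least $|W|+(r^2-|W|)/r>r$.

If $W=\emptyset$, also label $z$, with the color of any edge from $A$ to $z$. Statement (i) remains true with $b=z$, because $z>\max A$ and the proof needs only one edge of color $\gamma$ at $b$. There are now $r^2+1$ labelled vertices, so $r+1$ of them share a label.

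In both cases we have found $r+1$ pairwise $(t+1)$-linked vertices in $B\cup\{z\}\subset[(t+1)r^2]$. This completes the induction. \qed

\section{Conclusion}

For $n\ge2000$, the two theorems give
\[\lfloor n/4\rfloor\le F_2(n)\le\Fw(n)<0.4995\,n.\]
The constants in Section~\ref{upper section} were chosen for ease of checking. However, permutations with long layers cannot close much of this gap. Giving each of $I$ and $J$ exactly $\lfloor e_s/2\rfloor$ elements of the $s$-th layer always produces a weak-twin of $\pi_e$ of length at least $(n-m)/2$.

Our count shows that all but an exponentially small proportion of the layered permutations with $\lfloor n/60\rfloor$ layers witness Theorem~\ref{upper}, but it does not exhibit one.

\begin{que}
Is there a simple explicit sequence of permutations $\pi_n\in S_n$ whose weak-twins all have length at most $(1/2-\eta)n$, for some fixed $\eta>0$?
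\end{que}

\end{document}
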